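\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\usepackage{amsmath,amssymb}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mean}{mean}

\title{Simpler Algorithms for the Diameter and the Mean Distance of Continuous Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Simpler algorithms for distances in continuous graphs}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
In a continuous graph, distances are measured between all points of the edges.
Cabello, Garijo, Kalb, Klute, Parada, and Silveira gave algorithms for the diameter and the mean distance of such a graph that take $O(n\log^{4k-2}n)$ or $n^{1+\eps}2^{O(k)}$ time for treewidth $k$, and $O(nF\log n)$ time for planar graphs with $F$ faces.
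We give short, elementary proofs of all three bounds, treating both parameters at once.
For bounded treewidth, we run the computation for one pair of edges on all pairs simultaneously, by splitting at medians.
For planar graphs, Dijkstra's algorithm and a sweep along a path replace multiple-source shortest paths and dynamic trees.
The second algorithm does not use planarity and applies to any graph with few independent cycles.
\end{abstract}

\section{Introduction}

The \emph{diameter} and the \emph{mean distance} of a graph are the maximum and the average of its pairwise distances.
Both can be read off the distance matrix, and a basic algorithmic question is when they can be found in subquadratic time.
We consider this question for \emph{continuous graphs}, in which an edge is a segment and each of its points counts, as in a network of roads.

\subparagraph{Related work.}
When only vertices count, Cabello and Knauer~\cite{CK09} obtained near-linear time for constant treewidth by combining separators with orthogonal range searching.
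Bringmann, Husfeldt, and Magnusson~\cite{BHM20} showed that this method takes $n^{1+\eps}2^{O(k)}$ time for treewidth $k$.
Bentert and Nichterlein~\cite{BN19} computed the diameter in $O(cn)$ time for graphs with $c$ independent cycles, by removing pendant trees and then considering paths of degree-two vertices.

For continuous graphs, roughly quadratic algorithms are due to Chen and Garfinkel~\cite{CG82} for the diameter and to Garijo, M\'arquez, and Silveira~\cite{GMS23} for the mean distance.
Bose et al.~\cite{BDD13,BDG15} studied farthest points through upper envelopes, in general networks and in cactus networks.
The first subquadratic algorithms for bounded treewidth and for planar graphs with few faces were given by Cabello, Garijo, Kalb, Klute, Parada, and Silveira~\cite{CGK25}.
For treewidth, they describe the diameter by closed walks and the mean distance by volumes of truncated prisms.
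For each parameter they then build range-searching structures, one for every $4$-tuple of separator vertices.
For planar graphs, they maintain a shortest-path tree and its dual tree while the source travels around a face.
This needs multiple-source shortest paths and top trees extended by a new operation.
We know of no other proofs of their bounds.

\subparagraph{Contributions.}
We reprove the three main theorems of~\cite{CGK25} in full generality.
In each of them, $G$ is a connected simple graph with $n$ vertices and nonnegative edge lengths, and $H$ is any subgraph of $G$.
The values $\diam(\HH,\GG)$ and $\mean(\HH,\GG)$ refer to the points of $H$, with distances measured in $G$.

\begin{theorem}\label{thm:constant}
For every constant $k\ge2$, if $G$ has treewidth at most $k$, then $O(n\log^{4k-2}n)$ time suffices to compute $\diam(\HH,\GG)$ and $\mean(\HH,\GG)$.
\end{theorem}

\begin{theorem}\label{thm:parameter}
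For every fixed $\eps>0$, if $G$ has treewidth at most $k$, then $n^{1+\eps}2^{O(k)}$ time suffices to compute $\diam(\HH,\GG)$ and $\mean(\HH,\GG)$.
\end{theorem}

\begin{theorem}\label{thm:planar}
If $G$ is planar and has $F$ faces, then $O(nF\log n)$ time suffices to compute $\diam(\HH,\GG)$ and $\mean(\HH,\GG)$.
\end{theorem}

All the geometry we need is in one lemma about a point sliding along a path (\cref{lem:slide}).
It takes the place of the closed walks and the prisms, and it serves all three theorems.

For \cref{thm:constant,thm:parameter}, we keep the separator recursion of~\cite{CK09}, and we keep from~\cite{CGK25} the idea that two edges contribute a piecewise polynomial governed by $4k-3$ comparisons.
The simplification is that we describe these comparisons for a \emph{single} pair of edges only.
A four-way recursion (\cref{lem:batch}) then carries them out for all pairs.
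There is no range-searching structure and no enumeration of tuples, and one algorithm covers both parameters and both theorems.
A small modification lowers the exponent $4k-2$ to $k+10$ when $k\ge5$ (\cref{rem:exponent}).

For \cref{thm:planar}, we use only that $G$ has $F-1$ independent cycles.
Starting from the decomposition of~\cite{BN19}, we cut $G$ into $O(F)$ trees, each attached to the rest at two vertices, and we make one sweep per tree.
No embedding, dual graph, or dynamic forest is involved.

Besides textbook algorithms, the only results we use without proof are those that find a tree decomposition.

\subparagraph{Organization of the paper.}
\Cref{sec:prelim} contains the definitions and three short lemmas.
\Cref{sec:treewidth} proves \cref{thm:constant,thm:parameter}, and \cref{sec:planar} proves \cref{thm:planar}.
\Cref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

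Arithmetic operations and comparisons on real numbers take constant time.
We write $m$ for the number of edges of $G$, and $\ell(\cdot)$ for the length of an edge or the total length of a set of edges.

\subsection{Continuous graphs and their distance parameters}

The \emph{continuous graph} $\GG$ is obtained by taking a segment of length $\ell(e)$ for each edge $e$ of $G$ and gluing the segments at common vertices.
Let $d(p,q)$ be the length of a shortest path in $\GG$ between points $p$ and $q$.
The subgraph $H$ gives a subset $\HH\subseteq\GG$, and
\[
 \diam(\HH,\GG)=\max_{p,q\in\HH}d(p,q),\qquad
 \mean(\HH,\GG)=\frac1{\ell(E(H))^2}\iint_{p,q\in\HH}d(p,q)\,dp\,dq ,
\]
where the mean requires $\ell(E(H))>0$.
We may assume that $H$ has no isolated vertex: attach to each such vertex a pendant edge of length zero, in both $G$ and $H$.
This at most doubles $n$ and preserves all our hypotheses.

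For edges $e,f$ and sets of edges $X,Y$, put
\begin{align*}
 M(e,f)&=\max_{p\in e,\,q\in f}d(p,q), &
 I(e,f)&=\iint_{p\in e,\,q\in f}d(p,q)\,dp\,dq,\\
 M(X,Y)&=\max_{e\in X,\,f\in Y}M(e,f), &
 I(X,Y)&=\sum_{e\in X,\,f\in Y}I(e,f).
\end{align*}
To \emph{evaluate} $X\times Y$ is to compute $M(X,Y)$ and $I(X,Y)$.
Our task is to evaluate $E(H)\times E(H)$.
To evaluate a product, it is enough to partition it into smaller products and evaluate each of them.

If two points of an edge $e=a_0a_1$ are $\sigma$ apart along $e$, their distance is
\begin{equation}\label{eq:self}
 \min\{\sigma,\ \ell(e)+d(a_0,a_1)-\sigma\}.
\end{equation}
Hence $M(e,e)$ and $I(e,e)$ can be computed from $d(a_0,a_1)$ in constant time.

\subsection{Sliding a point along a path}

Let $\pi$ be a path of length $y$ from a vertex $a_0$ to a vertex $a_1$, and let $f=b_0b_1$ be an edge of length $z$ that is not in $\pi$.
Assume that every simple path from a point of $\pi$ to $b_0$ or $b_1$ begins by following $\pi$ to $a_0$ or $a_1$.
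This always holds when $\pi$ is a single edge.
For $\lambda\in[0,y]$, let $p(\lambda)$ be the point of $\pi$ at length $\lambda$ from $a_0$, and put
\[
 M_f(\lambda)=\max_{q\in f}d(p(\lambda),q),\qquad
 I_f(\lambda)=\int_{q\in f}d(p(\lambda),q)\,dq .
\]
Finally, let $x_{\alpha\beta}=d(a_\alpha,b_\beta)$ and $w=(y,z,x_{00},x_{01},x_{10},x_{11})$.

The shape of $M_f$ described next is classical, see~\cite{BDD13}, and the integral from a point to an edge is computed in~\cite{GMS23}.
Part (ii) is the content of the lemmas on walks and prisms in~\cite{CGK25}; here it is a direct consequence of part (i) and its proof.

\begin{lemma}\label{lem:slide}
\begin{romanenumerate}
\item Two breakpoints cut $[0,y]$ into three intervals, possibly degenerate.
On each of them $I_f$ is a polynomial of degree at most two and $M_f$ is linear, with slopes $1,0,-1$ from left to right.
The breakpoints and the coefficients can be computed from $w$ in constant time.
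\item If $\pi$ is a single edge $e$, then $M(e,f)$ is a linear form in $w$ and $I(e,f)$ is a cubic form in $w$.
The two forms depend only on whether
\begin{equation}\label{eq:order}
 x_{10}+x_{01}\le x_{00}+x_{11}.
\end{equation}
\end{romanenumerate}
\end{lemma}

\begin{proof}
For $\beta\in\{0,1\}$, the distance from $p(\lambda)$ to $b_\beta$ is
\begin{equation}\label{eq:tent}
 D_\beta=\min\{x_{0\beta}+\lambda,\ x_{1\beta}+y-\lambda\}.
\end{equation}
The minimum passes from the first term to the second at $\lambda_\beta=(y+x_{1\beta}-x_{0\beta})/2$, which lies in $[0,y]$ by the triangle inequality.
Likewise, the distance from $p(\lambda)$ to the point of $f$ at length $\mu$ from $b_0$ is $\min\{D_0+\mu,\ D_1+z-\mu\}$, with its peak at $\mu=(z+D_1-D_0)/2\in[0,z]$.
Therefore
\begin{equation}\label{eq:point}
 M_f=\frac{D_0+D_1+z}{2},\qquad
 I_f=\frac{z(D_0+D_1)}{2}+\frac{z^2-(D_0-D_1)^2}{4}.
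\end{equation}
Take $\lambda_0$ and $\lambda_1$ as the breakpoints.
Once their order is known, $D_0$ and $D_1$ are fixed linear forms in $(\lambda,w)$ on each of the three intervals.
Both increase on the first interval, exactly one on the second, and neither on the third.
This proves (i).

Inequality~\eqref{eq:order} says that $\lambda_0\le\lambda_1$, so it determines the order.
By (i), $M(e,f)=M_f(\lambda_0)$, which is a linear form in $w$.
The value $I(e,f)=\int_0^y I_f(\lambda)\,d\lambda$ is a sum of three integrals of quadratic forms in $(\lambda,w)$, between limits that are linear forms in $w$.
It is thus a cubic form in $w$.
\end{proof}

\subsection{Treewidth}

A \emph{tree decomposition} of $G$ is a tree whose nodes are sets of vertices, called \emph{bags}.
Each edge of $G$ must have both endpoints in some bag, and the bags containing any given vertex must form a nonempty subtree.
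The \emph{width} is the largest size of a bag minus one, and the \emph{treewidth} of $G$ is the least possible width.
If an edge of the tree is removed, every path of $G$ from a vertex in a bag on one side to a vertex in a bag on the other side meets the intersection of the two bags joined by that edge.

Suppose that $G$ has treewidth at most $k$.
For constant $k$, a decomposition of width at most $k$ can be found in $O(n)$ time~\cite{Bod96}.
For arbitrary $k$, one of width at most $5k+4$ can be found in $2^{O(k)}n$ time~\cite{BDDFLP16}.
The following normal form plays the role of the separator lemma of~\cite{CK09}.

\begin{lemma}\label{lem:normal}
A tree decomposition of width at most $k$, where $k\ge1$, can be transformed in time $k^{O(1)}$ times its size into one of width at most $k$ that has at most $2n$ bags and maximum degree at most $k+2$, and in which adjacent bags share at most $k$ vertices.
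\end{lemma}

\begin{proof}
In the usual way, contract edges of the tree until no bag is contained in an adjacent one, and choose a root.
Each bag is now the topmost bag of some vertex, so at most $n$ bags remain.
Each child $U'$ of a bag $U$ picks a vertex $v\in U\setminus U'$.
If $r$ children of $U$ picked $v$, detach them, hang from $U$ a path of $r$ copies of $U\setminus\{v\}$, and attach one of these children to each copy.
The result is a tree decomposition, since $U\cap U'\subseteq U\setminus\{v\}$.
An old bag has degree at most $k+2$, and a new bag has degree at most $3$.
There are fewer than $n$ new bags, each of size at most $k$, and every edge of the tree is incident to one of them.
\end{proof}

\subsection{Comparisons in batches}

A \emph{comparison tree} for $X\times Y$ is a rooted binary tree in which each inner node holds a test $g(e)\le g'(f)$.
The functions $g\colon X\to\mathbb R$ and $g'\colon Y\to\mathbb R$ depend on the node and take constant time to compute.
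A pair $(e,f)\in X\times Y$ descends from the root to a leaf according to the answers.

Let $L=\lceil\log_2t\rceil$ and $B(t,h)=\binom{L+h}{h}$.
For constant $h$ we have $B(t,h)=O(\log^ht)$.
For fixed $\eps>0$ we have $B(t,h)=t^\eps2^{O(h)}$, as one sees by putting $\rho=2^{-\eps}$ in the inequality $\binom{L+h}{h}\rho^L(1-\rho)^h\le1$.

The next lemma adapts the classical divide and conquer for dominating pairs~\cite{Ben80,Chan08}, which also gives biclique partitions of semilinear graphs~\cite{CY25}.
The binomial bound goes back to Monier~\cite{Mon80}; see also~\cite{BHM20}.
Our only change is to follow both answers to a test, so that each test may depend on the earlier answers.

\begin{lemma}\label{lem:batch}
Given a comparison tree for $X\times Y$ of depth at most $h$, and with $t=|X|+|Y|$, we can list in $O(t\,B(t,h))$ time a partition of $X\times Y$ into products $X'\times Y'$, each with a leaf that all its pairs reach.
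In particular, the sizes $|X'|+|Y'|$ add up to $O(t\,B(t,h))$.
\end{lemma}

\begin{proof}
If $X$ or $Y$ is empty, stop.
If the root is a leaf, output $X\times Y$.
Otherwise, order the disjoint union of $X$ and $Y$ by the values of the functions $g$ and $g'$ at the root, with elements of $X$ first in case of ties.
The answer for $(e,f)$ is yes exactly when $e$ precedes $f$.
Use linear-time selection to split this order into a lower half $X^-\cup Y^-$ and an upper half $X^+\cup Y^+$.
Then make four recursive calls:
\begin{itemize}
\item on $X^-\times Y^+$ from the yes-child, and on $X^+\times Y^-$ from the no-child;
\item on $X^-\times Y^-$ and on $X^+\times Y^+$, again from the root.
\end{itemize}
Each element enters exactly two of these calls, one with smaller depth and one with at most $\lceil t/2\rceil$ elements.
Let $C(L,h)$ be the largest number of calls that contain a given element when $t\le2^L$.
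Then $C(L,h)=1$ if $L=0$ or $h=0$, and otherwise
\[
 C(L,h)\le1+C(L,h-1)+C(L-1,h).
\]
Pascal's rule gives $C(L,h)\le2\binom{L+h}{h}-1$.
A call spends constant time per element, so the bound follows.
\end{proof}

\section{Diameter and mean distance in graphs of bounded treewidth}\label{sec:treewidth}

We first treat the pairs of edges on opposite sides of a separator, and then recurse on the two sides.

\subsection{Pairs across the portals}

\begin{lemma}\label{lem:across}
Let $X$ and $Y$ be disjoint sets of edges, and let $t=|X|+|Y|$.
Let $S$ be a set of at most $k$ vertices, called \emph{portals}, that meets every path from an endpoint of an edge of $X$ to an endpoint of an edge of $Y$.
Given the distances from the portals to all these endpoints, we can evaluate $X\times Y$ in $O(t\,B(t,4k-3))+2^{O(k)}$ time.
\end{lemma}

\begin{proof}
Orient the edges arbitrarily, and consider one pair $e=a_0a_1\in X$, $f=b_0b_1\in Y$.
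Each of the four distances $x_{\alpha\beta}$ is the minimum of $d(a_\alpha,s)+d(s,b_\beta)$ over $s\in S$.
Scanning the portals, we find a minimizer $s_{\alpha\beta}$ with at most $k-1$ tests of the form
\[
 d(a_\alpha,s)-d(a_\alpha,s')\le d(s',b_\beta)-d(s,b_\beta).
\]
Once the four minimizers are known, we have $w=u(e)+v(f)$, where
\[
 u(e)=\bigl(\ell(e),\,0,\,(d(a_\alpha,s_{\alpha\beta}))_{\alpha,\beta}\bigr),\qquad
 v(f)=\bigl(0,\,\ell(f),\,(d(s_{\alpha\beta},b_\beta))_{\alpha,\beta}\bigr).
\]
Hence~\eqref{eq:order} is one more test between a function of $e$ and a function of $f$.
This procedure is a comparison tree of depth at most $4(k-1)+1=4k-3$, which we can write down in $2^{O(k)}$ time.

Apply \cref{lem:batch} to this tree.
On each resulting product $X'\times Y'$, the portals $s_{\alpha\beta}$ and the answer to~\eqref{eq:order} are fixed.
By \cref{lem:slide}(ii), there are a linear form $\phi$ and a cubic form $\psi$ such that, throughout $X'\times Y'$,
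\[
 M(e,f)=\phi(u(e))+\phi(v(f)),\qquad I(e,f)=\psi(u(e)+v(f)).
\]
We maximize the first expression over $e$ and over $f$ separately.
The second expands into $O(1)$ terms of the form $\gamma(e)\gamma'(f)$, and the sum of such a term over $X'\times Y'$ is $\bigl(\sum_{e\in X'}\gamma(e)\bigr)\bigl(\sum_{f\in Y'}\gamma'(f)\bigr)$.
So $X'\times Y'$ is evaluated in $O(|X'|+|Y'|)$ time.
\end{proof}

\subsection{Global diameter and mean distance}

\begin{lemma}\label{lem:global}
Given a tree decomposition $T$ of $G$ as in \cref{lem:normal}, we can evaluate $E(H)\times E(H)$ in $2^{O(k)}\,n\,B(m,4k-3)\log n$ time.
\end{lemma}

\begin{proof}
Assign each edge of $H$ to one bag containing both its endpoints.
A subproblem consists of a subtree $T'$ of $T$ and a weighted simple graph $G'$ such that $T'$ is a tree decomposition of $G'$, and any two vertices of $G'$ have the same distance in $G'$ as in $G$.
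Its goal is to evaluate $E'\times E'$, where $E'$ is the set of edges of $H$ assigned to $T'$.
The edges of $E'$ keep their original lengths; $G'$ only supplies distances between vertices.
We start with $T'=T$ and $G'=G$.

If $T'$ is a single bag, compute all distances in $G'$ and treat each pair of edges by~\eqref{eq:self} or \cref{lem:slide}(ii).

Otherwise, let $T'$ have $N\ge2$ bags.
Take a centroid of $T'$, that is, a node whose removal leaves components with at most $N/2$ nodes each.
The largest component has at least $(N-1)/(k+2)$ nodes.
Removing the edge from the centroid to this component splits $T'$ into subtrees $T_1$ and $T_2$, each with at most $(1-\frac1{2k+4})N$ bags.
Let $A_i$ be the union of the bags of $T_i$, and let $E_i$ be the set of edges assigned to $T_i$.
The set $S=A_1\cap A_2$ is the intersection of two adjacent bags.
It has at most $k$ vertices and separates $A_1$ from $A_2$, both in $G$ and in $G'$.

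Run Dijkstra's algorithm in $G'$ from each vertex of $S$, and evaluate $E_1\times E_2$ by \cref{lem:across}.
The product $E_2\times E_1$ has the same values.
Next, join every two vertices $s,s'\in S$ in $G'$ by an edge of length $d(s,s')$, replacing the old edge if there is one.
The induced subgraph $G'[A_i]$ now has the correct distances, because any excursion out of $A_i$ begins and ends in $S$.
Since $S$ lies in a bag of $T_i$, this tree is a decomposition of $G'[A_i]$.
We can therefore evaluate $E_i\times E_i$ recursively, for $i=1,2$.

Both $G'$ and $E'$ have size $O(k^2N)$, and $\log n=O(B(m,4k-3))$.
Thus a subproblem takes $2^{O(k)}N\,B(m,4k-3)$ time, apart from its recursive calls.
The subtrees at one level of the recursion are disjoint, so they have at most $2n$ bags in total, and there are $O(k\log n)$ levels.
\end{proof}

\begin{proof}[Proof of \cref{thm:constant,thm:parameter}]
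Find a tree decomposition and apply \cref{lem:normal,lem:global}, noting that $m\le n^2$.
For constant $k$, use width $k$ and $B(m,4k-3)=O(\log^{4k-3}n)$.
For arbitrary $k$, use width $5k+4$ and $B(m,O(k))=n^{\eps/2}2^{O(k)}$.
\end{proof}

\begin{remark}\label{rem:exponent}
For constant $k$, the running time can also be made $O(n\log^{k+10}n)$.
In \cref{lem:across}, first subdivide each edge of $X\cup Y$ at the at most $k$ points where the distance to a portal has its peak; see~\eqref{eq:tent}.
Along each new edge, the distance to each portal is linear with slope $\pm1$.
Group the new edges by their vectors of slopes, and treat each of the at most $4^k$ pairs of groups separately.
For one such pair, the portals fall into $j\le4$ classes according to their slopes on $e$ and on $f$.
Within a class, $d(a_\alpha,s)+d(s,b_\beta)$ differs from $d(a_0,s)+d(s,b_0)$ by an amount independent of $s$.
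Hence one portal is the best of its class for all four pairs $(\alpha,\beta)$.
We find these $j$ portals with at most $k-j$ tests, and finish as before with $4(j-1)+1$ tests.
The comparison tree has depth at most $k+9$, and \cref{lem:global} adds one logarithm.
\end{remark}

\section{Planar graphs}\label{sec:planar}

The \emph{cyclomatic number} of $G$ is $c=m-n+1$.
If $G$ is planar with $F$ faces, then $c=F-1$ by Euler's formula, and $m=O(n)$.
So \cref{thm:planar} is a special case of the following statement.

\begin{theorem}\label{thm:cycles}
If $G$ has $m$ edges and cyclomatic number $c$, then $O((c+1)\,m\log m)$ time suffices to compute $\diam(\HH,\GG)$ and $\mean(\HH,\GG)$.
\end{theorem}

We cut $G$ into $O(c)$ trees.
We then treat the pairs of edges inside one tree, and the pairs with exactly one edge in it.

\subsection{Cutting the graph into trees}

\begin{lemma}\label{lem:pieces}
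Let $c\ge1$.
In linear time, after subdividing at most $3c$ edges, we can partition the edges of $G$ into at most $6c$ trees with the following properties.
Each tree $P$ contains a path, its \emph{spine}, whose two ends are the only vertices that $P$ may share with other trees.
Moreover, the distance between two points of $P$ is the same in $P$ as in $\GG$.
\end{lemma}

\begin{proof}
Repeatedly delete vertices of degree one, and call the remaining graph the \emph{core}.
It is connected, its minimum degree is at least two, and it has $c-1$ more edges than vertices.
Let $Q$ be the set of its vertices of degree at least three; if there is none, let $Q$ consist of any one of its vertices.
Since $\sum_v(\deg v-2)=2c-2$ in the core, we have $|Q|\le2c$.
Cutting the core at $Q$ gives $|Q|+c-1\le3c$ \emph{chains}, which are paths or cycles with their ends in $Q$.

Insert a new vertex at the midpoint of each chain, allowing a new edge of length zero.
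The halves of the chains are the spines.
The deleted edges form trees, each hanging from one vertex of the core.
Add each of these trees to one spine that contains this vertex.
This gives the partition, and only ends of spines are shared.

Suppose that a simple path between two points of $P$ uses an edge outside $P$.
It must leave $P$ at one end of the spine and return at the other.
One of these ends is the midpoint of a chain, so the detour runs along the whole other half of that chain.
Replacing the detour by the spine does not increase the length.
\end{proof}

An edge of $H$ that is subdivided is replaced in $H$ by its two parts, so $\HH$ does not change.

\subsection{Pairs inside a tree}

The following computation is standard; compare~\cite{GMS23}.

\begin{lemma}\label{lem:inside}
Let $P$ be a tree in $G$ whose distances agree with those of $\GG$.
For any $X\subseteq E(P)$, we can evaluate $X\times X$ in time linear in the size of $P$.
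\end{lemma}

\begin{proof}
Choose a root.
In a tree, $M(X,X)$ is attained by two endpoints of edges of $X$.
We find it bottom-up, keeping at each vertex the largest distance to such an endpoint below it.

For a point $r$ of $P$, let $W(r)$ be the length of the part of $X$ below $r$.
The distance between two points is the length of the set of points $r$ that have exactly one of the two below them.
Therefore $I(X,X)=2\int_{r\in P}W(r)\,(\ell(X)-W(r))\,dr$.
The function $W$ is linear on each edge, and the same bottom-up pass gives its coefficients.
\end{proof}

\subsection{Sweeping a spine}

\begin{lemma}\label{lem:sweep}
Let $P$ be one of the trees of \cref{lem:pieces}, let $X=E(H)\cap E(P)$, and let $Y=E(H)\setminus E(P)$.
We can evaluate $X\times Y$ in $O(m\log m)$ time.
\end{lemma}

\begin{proof}
Assume that $Y$ is nonempty.
Let $\pi$ be the spine of $P$, and run Dijkstra's algorithm from its two ends.
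\Cref{lem:slide}(i) applies to $\pi$ and each $f\in Y$, and gives the three pieces of $M_f$ and $I_f$.
Put
\[
 M_Y(\lambda)=\max_{f\in Y}M_f(\lambda),\qquad I_Y(\lambda)=\sum_{f\in Y}I_f(\lambda).
\]
The \emph{events} are the breakpoints of all $f\in Y$ and the positions of the vertices of $\pi$.
Sort these $O(m)$ values and sweep $\lambda$ through them; ties are harmless because all the functions are continuous.

Between consecutive events, $I_Y$ is a polynomial of degree at most two, and $M_Y$ is a maximum of linear functions with slopes $1$, $0$, and $-1$.
We maintain the three coefficients of $I_Y$ and, for each slope, a priority queue with the constant terms of the linear functions of that slope.
A breakpoint changes one summand of $I_Y$ and moves one entry from one queue to the next.
In $O(m\log m)$ time we thus obtain the values of $M_Y$ and $I_Y$ at all events.
For each interval between consecutive events we also obtain the integral of $I_Y$ and the maximum of $M_Y$, which by convexity is attained at an end of the interval.
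This evaluates $\{e\}\times Y$ for all edges $e\in X$ on the spine.

Any other edge $e\in X$ lies in a tree hanging from a vertex $p(\lambda)$ of the spine, and every path from $e$ to $Y$ passes through that vertex.
If $\delta$ is the distance from $p(\lambda)$ to the nearer endpoint of $e$, then
\[
 M(\{e\},Y)=\delta+\ell(e)+M_Y(\lambda),\qquad
 I(\{e\},Y)=\ell(e)\Bigl(\bigl(\delta+\tfrac12\ell(e)\bigr)\,\ell(Y)+I_Y(\lambda)\Bigr).
\]
One traversal of $P$ gives $\delta$ and $\lambda$ for all these edges.
\end{proof}

\begin{proof}[Proof of \cref{thm:cycles}]
If $c=0$, apply \cref{lem:inside} to $G$.
Otherwise, for each of the at most $6c$ trees of \cref{lem:pieces}, evaluate $X\times X$ by \cref{lem:inside} and $X\times Y$ by \cref{lem:sweep}.
These products partition $E(H)\times E(H)$.
\end{proof}

\begin{remark}
In Section~5.4 of the full version of~\cite{CGK25}, the integral $I_f$ is treated as constant while the source approaches one endpoint of $f$ and recedes from the other (the ``green'' edges there).
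By~\eqref{eq:point}, this is true of $M_f$ but not of $I_f$.
For two opposite edges of a $4$-cycle with unit lengths, $I_f(\lambda)=\frac32+\lambda(1-\lambda)$.
Our sweep keeps the quadratic term, so the bound stated in~\cite{CGK25} for the mean distance does hold.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The three bounds of~\cite{CGK25} follow from formula~\eqref{eq:point}, combined with median splitting for bounded treewidth and with a sweep for planar graphs.
For constant treewidth $k\ge3$, the exponent $k+10$ of \cref{rem:exponent} is within an additive constant of the exponent $k-1$ known for vertices~\cite{CK09}.
Can this gap be closed?
We also leave open the question of~\cite{CGK25} whether all continuous planar graphs admit subquadratic algorithms.
\Cref{thm:cycles} shows that the bound $O(nF\log n)$ does not yet draw any advantage from planarity.

\end{document}
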